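\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\begin{center}
{\LARGE\bf Holomorphic Lagrangian subvarieties over the discriminant
and rigidity in special K\"ahler geometry\\[4mm]}
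\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\pi: M\arrow B$ be a proper Lagrangian fibration on a holomorphic
symplectic K\"ahler manifold. Kamenova and Verbitsky showed that a Lagrangian
subvariety which meets a smooth fiber is generically a torus fibration over a
special K\"ahler manifold. We treat all Lagrangian subvarieties $Z\subset M$,
with no assumption on the singular fibers. The image $\pi(Z)$ is always
generically special K\"ahler, and the general fibers of a resolution of $Z$ are
holomorphic fiber bundles over tori. We characterize the subvarieties of $B$
which occur locally as such images, and classify the Lagrangian subvarieties
above them. For a non-isotrivial fibration on a compact hyperk\"ahler manifold,
we prove that, away from a proper subvariety of $B$, all special K\"ahler
submanifolds are leaves of finitely many foliations.
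\end{abstract}

\section{Introduction}

In the Kapustin--Witten approach to the geometric Langlands correspondence,
holomorphic Lagrangian subvarieties of the Hitchin system are the supports of
BAA branes. The duality acts along the fibers of the Hitchin map, so one needs
to know how these subvarieties are placed with respect to a Lagrangian
fibration $\pi: M\arrow B$.

N. Hitchin gave the answer in the $\C^*$-invariant case. L. Kamenova and
M. Verbitsky \cite{KV} removed the $\C^*$-action. They considered an
irreducible Lagrangian subvariety $Z$ such that $\pi(Z)$ is {\em not contained
in the discriminant} $D$, and proved that $\pi(Z)$ is generically a special
K\"ahler submanifold of $B\setminus D$, and that the general fibers of $Z$ are
unions of parallel subtori. Lagrangians with $\pi(Z)\neq B$ were studied
further, over the smooth locus of $\pi$, by J. Horn and J. Schwab \cite{HS},
who call them visible, as in real symplectic geometry \cite{Ev}.

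Many natural branes lie entirely over $D$. Among them are the components of
the nilpotent cone, the spaces of $U(p,p')$-Higgs bundles with $p\neq p'$, and
the branes of E. Franco and A. Pe\'on-Nieto \cite{FP}. Special K\"ahler
structures inside $D$ are known in particular situations. Hitchin found them on
the bases of subintegrable systems at nondegenerate singularities
\cite{H1,H2}. For strata of the $SL_2$ Hitchin base, Z. Huang, S. Wang and
B. Xu \cite{HWX} obtained them as limits of the ambient metric. A special
K\"ahler stratification of the base is also used in physics \cite{AM}. For
general fibrations, J.-M. Hwang and K. Oguiso \cite{HO} described $\pi$ over
general points of the discriminant divisor, and M. A. de Cataldo, Y.-J. Kim and
C. Schnell \cite{dCKS} constructed commutative groups acting on all fibers,
when $B$ is smooth.

We remove the assumption on $\pi(Z)$ altogether. The fibers may be
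non-reduced, and $B$ may be singular. To each $y\in B$ we attach a compact
torus $A_y$, defined by the weight one part of $H^1(\pi^{-1}(y))$. For
$y\notin D$ it is the fiber itself. If $y$ is a general point of a subvariety
$Y\subset B$, then $T_yY$ embeds in $H^1(A_y,\R)$. We call $Y$
{\bf $\Q$-special} when the image is a rational subspace. Such a subvariety is
generically special K\"ahler, and both its flat coordinates and its metric are
obtained from those of $B\setminus D$ by continuity (Remark \ref{induced}).

\begin{theorem}[Theorems \ref{main} and \ref{converse}]\label{intro1}
Let $\pi:M\arrow B$ be a proper Lagrangian fibration on a holomorphic
symplectic K\"ahler manifold, and $Z\subset M$ any irreducible Lagrangian
subvariety. Then $Y=\pi(Z)$ is $\Q$-special. For general $y\in Y$, each
component of the fiber over $y$ of a resolution of $Z$ is a holomorphic fiber
bundle over a translate of a subtorus $A'_y\subset A_y$. This subtorus depends
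only on $Y$ and $y$, and has codimension $\dim Y$.

Conversely, a dense Zariski open subset $Y^\circ$ of any $\Q$-special
subvariety is the base of a smooth integrable system. The Lagrangian
subvarieties with image $Y^\circ$ correspond bijectively to its Lagrangian
multisections. In particular, they exist locally on $Y^\circ$.
\end{theorem}

It was observed in \cite[Section 4]{KV} that examples with
$0<\dim\pi(Z)<\dim B$ are hard to find. Our second result shows that in the
compact case they are indeed rare.

\begin{theorem}[Theorem \ref{rigid}]\label{intro2}
Let $\pi:M\arrow B$ be a non-isotrivial Lagrangian fibration on a compact
hyperk\"ahler manifold of maximal holonomy. There is a proper closed subvariety
$D'\subset B$ such that all germs of special K\"ahler submanifolds of
$B\setminus D'$ lift to leaves of finitely many foliations on a finite cover.
If some smooth fiber is a simple torus, then every irreducible Lagrangian
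subvariety is a fiber, or surjects onto $B$, or lies in $\pi^{-1}(D')$.
\end{theorem}

\section{Special K\"ahler geometry over the discriminant}

\subsection{Lagrangian fibrations and their singular fibers}

\begin{definition}[\cite{Fr}]
A K\"ahler manifold with complex structure $I$ is {\bf special K\"ahler} if it
is given a flat torsion-free connection $\nabla$ which preserves the K\"ahler
form and satisfies $(\nabla_uI)v=(\nabla_vI)u$. A {\bf special K\"ahler
submanifold} is a complex submanifold which is totally geodesic for $\nabla$.
\end{definition}

\begin{definition}
Let $(M,\Omega)$ be a connected holomorphic symplectic manifold of dimension
$2n$ with a K\"ahler form $\omega$. A {\bf Lagrangian fibration} is a proper
holomorphic surjection $\pi:M\arrow B$ onto a normal complex space, with
connected fibers and Lagrangian general fiber. Its {\bf discriminant} $D$
consists of the singular points of $B$ and the critical values of $\pi$.
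We write $B_0=B\setminus D$, $M_U=\pi^{-1}(U)$, and $M_y$ for the reduced fiber.
\end{definition}

We shall use the following standard facts.

\begin{enumerate}
\item[(F1)] Every component of every fiber is Lagrangian
\cite[Theorem 1]{Ma}. Subvarieties of isotropic varieties are isotropic, so
$\Omega$ pulls back to zero under any holomorphic map from a manifold to a
fiber. As $B$ is normal and $\pi$ is equidimensional, the fibers, with suitable
positive multiplicities, form a continuous family of cycles \cite{Bar}.

\item[(F2)] A reduced complex space has a functorial resolution of
singularities \cite{W}, and we always use this one. It is an isomorphism over
the smooth locus, and holomorphic flows lift to it. For a subvariety of a
K\"ahler manifold, it is K\"ahler over relatively compact open sets.

\item[(F3)] For a compact subvariety $F$ of a K\"ahler manifold, $H^1(F,\Q)$
has a functorial mixed Hodge structure with weights $0$ and $1$. Let
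$N\arrow F$ be a surjection from a compact K\"ahler manifold, possibly
disconnected, and $N'$ a resolution of $N\times_FN$. Then
\[ 0\arrow \operatorname{Gr}^W_1H^1(F)\arrow H^1(N)\arrow H^1(N') \]
is exact, the last map being the difference of the two pullbacks
(\cite{D3}, and \cite{Fu} for the K\"ahler case).

\item[(F4)] The homology of a compact analytic set is computed by subanalytic
chains. Smooth forms can be integrated over them, and the Stokes formula holds
(\cite{BH}, \cite[\S 9.2]{KS}).
\end{enumerate}

\begin{definition}
For $y\in B$, let $H_y=\operatorname{Gr}^W_1H^1(M_y,\Q)$. The {\bf torus of the
fiber} $M_y$ is the compact complex torus $A_y$ whose Hodge structure
$H^1(A_y,\Z)$ is the image of $H^1(M_y,\Z)$ in $H_y$. Thus
$\Lie A_y=(H^{1,0}_y)^*$. We pair it with $H_y\otimes\R$ by
$\langle\Re\eta,w\rangle=\Re w(\eta)$, where $\eta\in H_y^{1,0}$.
\end{definition}

Let $N$ be a connected compact K\"ahler manifold with a holomorphic map to
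$M_y$. Each $\eta\in H^{1,0}_y$ gives a holomorphic 1-form on $N$, denoted by
the same letter. Integrating these forms, we obtain a holomorphic map
$\alb:N\arrow A_y$, unique up to translation.

Since $\pi$ is proper, classes $\alpha,\beta\in H^1(M_y,\R)$ are represented by
closed forms on $M_U$, for a small connected neighbourhood $U$ of $y$. Put
\begin{equation}\label{q}
q(\alpha,\beta)=\kappa\int_{M_b}\alpha\wedge\beta\wedge\omega^{n-1}
=\kappa\sum_i m_i\int_{F_i}\alpha\wedge\beta\wedge\omega^{n-1}.
\end{equation}
Here $b\in U\cap B_0$ is arbitrary, $\kappa=n/\int_{M_b}\omega^n$, and the
$F_i$ are the components of $M_y$, with the multiplicities $m_i>0$ from (F1).
Computing the last expression on a resolution of $M_y$, we see that $q$
descends to a real polarization of $H_y$. We use the norm
$|\eta|^2=q(\Re\eta,\Im\eta)$ on $H^{1,0}_y$, and the dual norm on $\Lie A_y$.
For $y\in B_0$ the latter is the flat metric on $M_y$ in the class $[\omega]$.

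\subsection{Hamiltonian flows and action functions}

We regard holomorphic vector fields as real vector fields. For a holomorphic
function $f$ on an open set $U\subset B$, define $X_f$ on $M_U$ by
$\Omega(\cdot,X_f)=d\pi^*f$. These fields commute and annihilate the functions
pulled back from $B$, since this holds over $B_0$. Hence their flows are
complete and preserve all fibers. Along $M_y$, the field $X_f$ depends only on
$df\in T^*_yB=\mathfrak m_y/\mathfrak m_y^2$.

The next lemma computes the asymptotic cycle of $X_f$, in the sense of
S. Schwartzman \cite{Sc}.

\begin{lemma}\label{rho}
There is a $\C$-linear map $\rho_y:T_y^*B\arrow\Lie A_y$ with the following
properties.
\begin{enumerate}
\item[(a)] Let $N$ be a compact K\"ahler manifold mapping holomorphically to
$M_y$, and suppose that $X_f$ lifts to a holomorphic vector field on $N$. Then
$\eta(X_f)=\rho_y(df)(\eta)$ on $N$, for all $\eta\in H_y^{1,0}$.
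\item[(b)] If $\beta$ is a closed real 1-form near $M_y$, and $\mu$ is an
$X_f$-invariant probability measure on $M_y$, then
$\int\beta(X_f)\,d\mu=\langle\beta,\rho_y(df)\rangle$.
\item[(c)] If $b_j\in B_0$ converge to $y$, then
$\langle\beta,\rho_{b_j}(df)\rangle$ converges to
$\langle\beta,\rho_y(df)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ as in (a), and let $\beta$ represent $\Re\eta$. On $N$ we have
$\beta=\Re\eta+du$ for a smooth function $u$, and the holomorphic function
$\eta(X_f)$ is locally constant. The average of $\beta(X_f)$ over a trajectory
of duration $t$ differs from $\Re\eta(X_f)$ by at most $2\max|u|/t$. So the
value of $\Re\eta(X_f)$ at a point of $N$ depends only on the image of this
point in $M_y$, and not on $N$. Replacing $f$ by $\sqrt{-1}f$, we get the same
for $\eta(X_f)$.

Apply this to the resolution of $M_y$. As $M_y$ is connected, $\eta(X_f)$ is
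a single constant, and we define $\rho_y(df)(\eta)$ to be this constant. This
proves (a). The time averages converge uniformly on $M_y$, which gives (b).
Finally, every subsequence of the Haar probability measures of the tori
$M_{b_j}$ has a weak limit point. It is a probability measure on $M_y$ invariant
under the flows, so (c) follows from (b).
\end{proof}

\begin{lemma}\label{action}
For each $\alpha\in H^1(M_y,\R)$ there is a holomorphic function $a_\alpha$
near $y$, called an {\bf action function}, such that
\begin{equation}\label{act}
\langle\beta,\rho_b(da_\alpha)\rangle=q(\beta,\alpha)
\end{equation}
for all $b$ near $y$ and all $\beta\in H^1(M_b,\R)$. In particular, $\rho_y$
is surjective.
\end{lemma}

\begin{proof}
Represent $\alpha$ by a closed form on $M_U$, and consider the closed current
$\xi=\kappa\,\pi_*(\Omega\wedge\alpha\wedge\omega^{n-1})$ on $U_\reg$. The form
in brackets has components of types $(n+2,n-1)$ and $(n+1,n)$, and $\pi_*$
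lowers the type by $(n,n)$. Therefore $\xi$ is a closed current of type
$(1,0)$, that is, a closed holomorphic 1-form.

By (F1), the preimage of the singular locus of $U$ has codimension at least
two. Hence $\pi^*\xi$ extends to a closed holomorphic form $\tilde\xi$ on
$M_U$. It vanishes on smooth fibers. By \eqref{q}, applied to its real and
imaginary parts, it also vanishes on each $F_i$. Its local primitives can thus
be normalized to vanish on $M_y$, and then they glue to a function near $M_y$.
Since $\pi_*\mathcal O_M=\mathcal O_B$, this function is of the form
$\pi^*a_\alpha$.

For $b\in B_0$ and $v\in T_bB$, let $\eta_v=\Omega(\tilde v,\cdot)|_{M_b}$,
where $\tilde v$ is a lift of $v$. These are all the holomorphic 1-forms on
$M_b$. Since $\Omega|_{M_b}=0$, integration over the fiber gives
\[ \eta_v(X_{a_\alpha})=da_\alpha(v)=\xi(v)=q(\eta_v,\alpha). \]
The real part of this identity is \eqref{act} for $b\in B_0$. The general case
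follows from Lemma \ref{rho}(c). Surjectivity holds because $q$ is
nondegenerate on $H_y\otimes\R$.
\end{proof}

For $b\in B_0$, the special K\"ahler metric is $|v|=|\eta_v|$, so
$|\rho_b(df)|$ is the length of the covector $df$. We show that this dual
metric extends continuously to all of $B$.

\begin{proposition}\label{cont}
For any holomorphic function $f$ on an open set $U\subset B$, the function
$b\mapsto|\rho_b(df)|$ is continuous on $U$.
\end{proposition}

\begin{proof}
As $B_0$ is dense, it suffices to consider sequences $b_j\in B_0$ converging
to an arbitrary $y\in U$. By Lemma \ref{action}, $f=a_\alpha+f'$ with
$\rho_y(df')=0$. Formula \eqref{act} gives
$|\rho_b(da_\alpha)|^2=\langle\alpha,\rho_b(\sqrt{-1}\,da_\alpha)\rangle$,
which converges as required by Lemma \ref{rho}(c). It remains to show that
$|\rho_{b_j}(df')|\to0$.

Put $X=X_{f'}$. The flat K\"ahler form on $M_{b_j}$ is the average of the
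translates of $\omega$, so $|\rho_{b_j}(df')|^2$ is the Haar average of
$|X|_\omega^2$. Passing to weak limits, it is enough to prove that
$\int|X|^2_\omega\,d\mu=0$ for each probability measure $\mu$ on $M_y$
invariant under the complex flow of $X$.

We adapt the classical argument for holomorphic vector fields on compact
K\"ahler manifolds. The $(0,1)$-form $\zeta=\omega(X^{1,0},\cdot)$ is
$\bar\partial$-closed. Since it is defined on a neighbourhood of $M_y$ in $M$,
its Dolbeault class on the resolution $N$ of $M_y$ belongs to $H_y^{0,1}$, by
(F3). For $\eta\in H^{1,0}_y$, contraction of $\eta\wedge\omega^n=0$ with
$X^{1,0}$ gives
\[ n\,\eta\wedge\zeta\wedge\omega^{n-1}=\eta(X)\,\omega^n=0 \]
on $N$. Thus $q(\eta,[\zeta])=0$ for all $\eta$, and $\zeta=\bar\partial u$ on
$N$. Then $|X|^2_\omega$ is a constant multiple of the derivative of $u$ along
$X^{0,1}$. Its averages under the complex flow over the squares
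$[0,t]^2\subset\C$ are uniformly $O(1/t)$, which proves the assertion.
\end{proof}

\subsection{Special K\"ahler structure on subvarieties of the base}

Let $Y\subset B$ be an irreducible closed subvariety of dimension $k$, and
$\nu:C\arrow\pi^{-1}(Y)$ the resolution. Fix a dense Zariski open subset
$Y^\circ\subset Y_\reg$ over which $R^1\pi_*\Z$ is locally constant and
$C\arrow Y$ is a submersion. By (F3), the spaces $H_y\subset H^1(C_y,\Q)$
form a variation of Hodge structures on $Y^\circ$. The form $q$ is parallel.

\begin{lemma}\label{theta}
There is a closed holomorphic 1-form $\theta$ on $Y^\circ$, with values in the
flat bundle $H\otimes\C$, which has the following properties.
\begin{enumerate}
\item[(a)] Let $\mathcal N$ be a smooth proper family of K\"ahler manifolds over
an open subset of $Y^\circ$, and $\phi:\mathcal N\arrow M$ a holomorphic map
over $B$. For $v\in T_yY$ and any lift $\tilde v$ of $v$, the pullback of
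$\theta(v)$ to $\mathcal N_y$ is the holomorphic form
$(\phi^*\Omega)(\tilde v,\cdot)|_{\mathcal N_y}$.
\item[(b)] One has $\theta(v)\in H_y^{1,0}$ and $\rho_y(df)(\theta(v))=df(v)$.
In particular, $\theta$ is injective on $T_yY$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), each fiber of $\pi$ is stratified by isotropic submanifolds. Hence
$\Omega$ has zero integral over each subanalytic 2-chain in a fiber. By (F4),
its class vanishes on each fiber, so $\Omega=d\lambda$ on $M_U$, for a small
neighbourhood $U$ of a given point of $Y^\circ$ and a smooth complex 1-form
$\lambda$. By the Stokes formula, $\lambda$ has zero integral over the
boundaries of 2-chains in $M_y$. Its periods therefore define a class in
$H^1(M_y,\C)$. Let $P(y)$ be the image of this class in $H_y\otimes\C$.

For $\mathcal N$ as in (a), the form $\phi^*\lambda$ is closed on
$\mathcal N_y$ and represents $\phi^*P(y)$. By the Cartan formula, the
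Gauss--Manin derivative of $\phi^*P$ along $v$ is represented by
$(\phi^*\Omega)(\tilde v,\cdot)|_{\mathcal N_y}$. As $\phi^*\Omega$ vanishes on
$\mathcal N_y$, this form does not depend on the lift. It is thus holomorphic,
and $\C$-linear in $v$.

For $\mathcal N=C$, the map $\phi^*$ is an injective morphism of variations of
Hodge structures. It follows that $P$ is holomorphic, and that $\theta:=dP$
takes values in $H^{1,0}$ and does not depend on $\lambda$. Finally, $X_f$
lifts to $C$, so Lemma \ref{rho}(a) gives
$\rho_y(df)(\theta(v))=\Omega(\tilde v,X_f)=df(v)$.
\end{proof}

The resulting inequality $\dim Y\leq\dim A_y$ is the counterpart of Ng\^o's
$\delta$-regularity, for which see \cite{AF,dCKS}.

\begin{definition}
The subvariety $Y$ is {\bf $\Q$-special} if the subspace
$S_y=\Re\theta(T_yY)\subset H_y\otimes\R$ is defined over $\Q$ for all $y$ in
some non-empty open subset of $Y^\circ$, in the classical topology.
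\end{definition}

\begin{claim}\label{sk}
If $Y$ is $\Q$-special, then $S$ is a parallel rational subbundle on all of
$Y^\circ$, and $Y^\circ$ is special K\"ahler, with the metric $|v|=|\theta(v)|$.
\end{claim}

\begin{proof}
On a small ball where all $S_y$ are rational, the map $y\mapsto S_y$ is
continuous with countable image, hence constant. Since $S$ is real analytic and
$Y^\circ$ is connected, $S$ is parallel everywhere. So we may choose local
primitives $P$ of $\theta$ with values in $S\otimes\C$. The maps $\Re P$ are
local diffeomorphisms to $S$ with affine transition maps, and they define a flat
torsion-free connection $\nabla$. In these coordinates $I=-d\Im P$, hence
$\nabla I$ is symmetric. The fundamental form of the metric is
$-q(\Re\theta(\cdot),\Re\theta(\cdot))$. It has constant coefficients, so it is
closed and parallel.
\end{proof}

For a $\Q$-special $Y$ and $y\in Y^\circ$, we denote by $A'_y\subset A_y$ the
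subtorus of codimension $k$ whose Lie algebra is the annihilator of
$\theta(T_yY)$.

\begin{remark}\label{induced}
For $Y=B$ we get the usual special K\"ahler structure \cite{Fr}. If
$Y\not\subset D$ is $\Q$-special, its form $\theta$ is restricted from $B_0$,
so $Y_\reg\setminus D$ is a special K\"ahler submanifold. If $Y\subset D$, the
structure is still induced from $B_0$, in the following sense. By \eqref{act}
and Lemma \ref{theta}(b),
\[ d\Re a_\alpha(v)=q(\Re\theta(v),\alpha),\qquad
|v|=\sup\{|df(v)|\ :\ |\rho_y(df)|\leq1\}. \]
Thus the functions $\Re a_\alpha$ are affine on $B_0$, and their restrictions
provide the flat coordinates on $Y^\circ$. The metric on $Y^\circ$ is
determined by the continuous extension of the dual metric of $B_0$ given by
Proposition \ref{cont}.
\end{remark}

\section{Holomorphic Lagrangian subvarieties}

\subsection{The main theorem}

\begin{theorem}\label{main}
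Let $\pi:M\arrow B$ be a Lagrangian fibration on a holomorphic symplectic
K\"ahler manifold of dimension $2n$. Let $Z\subset M$ be an irreducible
Lagrangian subvariety, $\tilde Z$ its resolution, and $Y=\pi(Z)$.
\begin{enumerate}
\item[(i)] The subvariety $Y$ is $\Q$-special. In particular, $Y^\circ$ is
special K\"ahler.
\item[(ii)] Let $y\in Y^\circ$ be a regular value of $\tilde Z\arrow Y$, and
$N$ a connected component of $\tilde Z_y$. Then $\alb:N\arrow A_y$ is a locally
trivial holomorphic fiber bundle over a translate of $A'_y$, with fibers of
dimension $n-\dim A_y$.
\end{enumerate}
\end{theorem}

The idea of comparing $T_yY$ with the annihilator of the fiber is that of
\cite{KV}. There it is carried out in $T_zM$, using that $\pi$ is a submersion.
Here $\pi$ may be critical along all of $Z$, and we make the comparison in
$\Lie A_y$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}. Step 1:}
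Take $y$ and $N$ as in (ii), and let $\mathfrak a\subset\Lie A_y$ be the
annihilator of $\theta(T_yY)$. Apply Lemma \ref{theta}(a) to $\tilde Z$ over a
neighbourhood of $y$. The pullback of $\Omega$ to $\tilde Z$ is zero, so all
the forms $\theta(v)$ vanish on $N$. Hence $\alb(N)$ lies in one coset of the
subgroup $\exp\mathfrak a\subset A_y$.

\step2
Let $w\in\mathfrak a$. By Lemma \ref{action}, $w=\rho_y(df)$ for some
$f\in\mathfrak m_y$. By Lemma \ref{theta}(b), $df$ vanishes on $T_yY$.
Subtracting an element of $\mathfrak m_y^2$, we may assume that $f|_Y=0$.
Then $X_f$ is $\Omega$-orthogonal to $Z$ at its smooth points, and hence
tangent to $Z$. Its flow lifts to $\tilde Z$ and preserves $N$. By Lemma
\ref{rho}(a), the map $\alb$ takes this flow to the translations by $\exp(tw)$.
Therefore $\alb(N)$ is an entire coset of $\exp\mathfrak a$.

\step3
Since $N$ is compact, the subgroup $\exp\mathfrak a$ is closed. This means that
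$\mathfrak a$ is rational, and so is its annihilator $S_y$. The regular values
form a non-empty open subset of $Y^\circ$, which proves (i) and shows that
$\exp\mathfrak a=A'_y$.

Now apply Step 2 to a basis of $\mathfrak a$. The resulting flows commute, and
give a holomorphic action of $\mathfrak a$ on $N$ which covers the translations
of $\alb(N)$. A small ball in $\mathfrak a$, acting on a fiber of $\alb$, gives
a local trivialization. With $k=\dim Y$, the fiber has dimension
$(n-k)-(\dim A_y-k)=n-\dim A_y$. \qed

\begin{remark}
This contains the theorem of \cite{KV}. Indeed, let $y\in Y_\reg\setminus D$.
By (i) and continuity, $T_yY$ is rational, so $A'_y$ is defined. By Step 2,
$Z\cap M_y$ is a union of translates of $A'_y$. The assertion about $Y$ is in
Remark \ref{induced}.
\end{remark}

\subsection{Symplectic reduction and the converse}

For $Y\not\subset D$, the link between subtori of the fibers and compact
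characteristic leaves on $\pi^{-1}(Y)$ is well known; see \cite{AC}. For the
discriminant divisor, the characteristic foliation was described in \cite{HO}.
The next theorem applies to all $\Q$-special subvarieties. We write $C^\circ$
for the part of $C$ over $Y^\circ$. By (F1), it has pure dimension $n+k$.

\begin{theorem}\label{converse}
Let $Y\subset B$ be a $\Q$-special subvariety of dimension $k$. There are a
holomorphic symplectic manifold $(R,\Omega_R)$ of dimension $2k$, possibly
disconnected, and proper surjective submersions
$C^\circ\stackrel{p}{\arrow}R\arrow Y^\circ$ with the following properties.
\begin{enumerate}
\item[(i)] The fibers of $p$ are connected, and $p^*\Omega_R=\nu^*\Omega$.
The components of $R_y$ are Lagrangian tori isogenous to $A_y/A'_y$.
\item[(ii)] Let $O\subset Y^\circ$ be connected and open. Then
$\Sigma\mapsto\nu(p^{-1}\Sigma)$ is a bijection from the closed irreducible
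Lagrangian subvarieties of $R|_O$ with image $O$ to the irreducible Lagrangian
subvarieties which are closed in $\pi^{-1}(O)$ and have image $O$.
\end{enumerate}
Consequently, an irreducible subvariety of $B$ is $\Q$-special if and only if,
near its general point, it is the image of a Lagrangian subvariety.
\end{theorem}

\noindent{\bf Proof. Step 1:}
Let $x\in C_y$ with $y\in Y^\circ$, and let $u\in T_xC$ be in the kernel of
$\nu^*\Omega$. Pairing $u$ with the fields $X_f$, we see that it is tangent to
$C_y$. Since $C_y$ is isotropic, Lemma \ref{theta}(a) identifies the kernel
with the common kernel of the forms $\theta(v)$ on $T_xC_y$. These forms span a
$k$-dimensional space at each point, because $\theta(v)(X_f)=df(v)$. So on each
component of $C_y$, the map to $A_y/A'_y$ induced by $\alb$ is a submersion,
and its vertical tangent bundle is $\ker\nu^*\Omega$.

\step2
Over a small ball in $Y^\circ$, choose a holomorphic section of each component
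of $C$. With these base points, the maps of Step 1 form a proper holomorphic
submersion to the family of tori $A/A'$. Its Stein factorization consists of a
proper submersion $p$ with connected fibers and a finite \'etale map. The fibers
of $p$ are the leaves of $\ker\nu^*\Omega$, so these local quotients glue to
a manifold $R$. The closed form $\nu^*\Omega$ descends to a symplectic form on
$R$, for which the fibers $R_y$ are isotropic. This proves (i).

\step3
Let $Z$ be an irreducible $n$-dimensional isotropic subvariety, either of
$\pi^{-1}(O)$ or of $C|_O$, with image $O$. At a general $z\in Z$, the space
$T_zZ$ surjects onto $T_yY$. Choose functions $f_1,\dots,f_k$ near $y$ which
restrict to coordinates on $Y$. If $f$ is a non-trivial linear combination of
them, then $\Omega(\cdot,X_f)$ is non-zero on $T_zZ$, hence $X_f\notin T_zZ$.
The images of $Z$ under the flows of the $X_{f_i}$ therefore sweep out a set of
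dimension $n+k$.

The singular locus of $\pi^{-1}(O)$ and its preimage in $C$ are invariant under
these flows and have smaller dimension, so they do not contain $Z$. Thus the
strict transform identifies the subvarieties of this kind in $\pi^{-1}(O)$ with
those in $C|_O$.

\step4
For such a $Z\subset C|_O$, the image $p(Z)$ is isotropic, so its dimension is
at most $k$. Then $p^{-1}(p(Z))$ is irreducible of dimension at most $n$. Hence
it equals $Z$, and $p(Z)$ is Lagrangian. Conversely, the preimage of an
irreducible Lagrangian $\Sigma$ is irreducible, isotropic and $n$-dimensional.
This proves (ii).

By the Darboux theorem, each point of $R$ lies on a germ of a Lagrangian
submanifold transversal to the fiber. So $R\arrow Y^\circ$ has local Lagrangian
sections, which gives one half of the last assertion. The other half is Theorem
\ref{main}, applied over an open subset of $B$. \qed

\section{Special K\"ahler submanifolds in the compact case}

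\subsection{The rigidity theorem}

In this section $M$ is a compact hyperk\"ahler manifold of maximal holonomy.
The base $B$ is then projective. We write $\theta$ for the form of Lemma
\ref{theta} on $B_0$; it identifies $TB_0$ with the Hodge bundle $H^{1,0}$.

\begin{theorem}\label{rigid}
Suppose that $\pi$ is not isotrivial. There are a proper closed subvariety
$D'\subset B$ containing $D$, a finite \'etale cover $\hat B_0\arrow B_0$, and
finitely many rational subvariations of Hodge structures
$\mathbb S_j\subset R^1\pi_*\Q$ on $\hat B_0$, such that each germ of a special
K\"ahler submanifold of $B\setminus D'$ lifts to a germ of a leaf of one of the
foliations $\theta^{-1}(\mathbb S_j\otimes\C)$.

If some smooth fiber is a simple torus, then each irreducible Lagrangian
subvariety $Z\not\subset\pi^{-1}(D')$ is a fiber or satisfies $\pi(Z)=B$.
\end{theorem}

The strategy, which deduces non-density of an atypical locus from an
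Ax--Schanuel theorem, comes from the work on the Hodge locus and on orbit
closures \cite{BKU,BU}. We apply it to the action functions. The result we need
is due to D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo. A connected
complex algebraic group is {\bf sparse} if none of its proper connected complex
Lie subgroups is Zariski dense.

\begin{theorem}[{\cite[Theorem A]{BCFN}}]\label{AS}
Let $\mathcal P\arrow X$ be an algebraic principal $G$-bundle over a smooth
irreducible variety, with $G$ sparse, equipped with an algebraic flat connection
whose leaves are Zariski dense. Let $\mathcal Y$ be an irreducible analytic germ
in a leaf, whose projection is Zariski dense in $X$. Then the Zariski closure of
$\mathcal Y$ has dimension at least $\dim\mathcal Y+\dim G$.
\end{theorem}

An extension $G$ of a connected semisimple group by a vector group is sparse.
Indeed, a Zariski dense connected Lie subgroup contains $[G,G]$, by Chevalley's
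theorem, and $G/[G,G]$ is a vector group.

\subsection{The affine monodromy group}

We may assume that $M$ is projective. To see this, let $\ell$ be the pullback
to $M$ of a Fubini--Study form on $B$. The form $\Omega+t\ell$ is holomorphic
symplectic for a new complex structure, in which $\pi$ is still a Lagrangian
fibration with the same fibers \cite{Ve}. This does not change $\theta$ or the
variation of Hodge structures, and the new manifold is K\"ahler for small $t$.
Take a rational class $h$ close to $[\omega]$, and put $t=-(h,\Omega)/(h,\ell)$,
using the Beauville--Bogomolov form. Then $h$ becomes a $(1,1)$-class of
positive square, and the new manifold is projective \cite{Hu}.

Now the flat bundle $\mathcal V$ with fibers $H^1(M_b,\C)$ is algebraic with
regular singularities, and $\theta$ is algebraic. Let $V$ be a reference fiber.
A primitive $P$ of $\theta$ maps the universal cover of $B_0$ to $V$, and it is
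equivariant for an affine action of $\pi_1(B_0)$. Let $\mathbf G$ and
$\mathbf L$ be the identity components of the Zariski closures of this
{\bf affine monodromy} and of its linear part. The group $\mathbf L$ is
semisimple \cite[4.2.9]{D2}. Let $\hat B_0$ be the finite cover corresponding
to the preimage of $\mathbf L$ in $\pi_1(B_0)$.

The differential of the period map is the symmetric tensor
$c(u,v,w)=q(\nabla_u(\theta(v)),\theta(w))$, the cubic of Donagi and Markman
\cite{DM}. B. Bakker proved that the period map of a non-isotrivial $\pi$ is
generically finite \cite[Theorem 1]{Bak}. So on a dense Zariski open subset
$B_1\subset B_0$,
\begin{equation}\label{nondeg}
c(u,\cdot,\cdot)=0\quad\text{implies}\quad u=0.
\end{equation}

Much more than parts (a) and (b) below was proved by E. Varvak
\cite{Va1,Va2}. We include the short argument which suffices here.

\begin{lemma}\label{mono}
\begin{enumerate}
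\item[(a)] The space $V$ is an orthogonal sum of pairwise non-isomorphic
irreducible $\mathbf L$-modules $V_i$, compatible with the Hodge decomposition.
One has $T\hat B_0=\bigoplus T_i$, where $T_i=\theta^{-1}(V_i)$ has rank
$\frac12\dim V_i$, and $c(T_i,T_j,\cdot)=0$ for $i\neq j$.
\item[(b)] The representation of $\pi_1(B_0)$ on $V$ is irreducible.
\item[(c)] The group $\mathbf G$ contains all translations of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Hodge components of a flat endomorphism of $\mathcal V$ over
$\hat B_0$ are flat, by the theorem of the fixed part \cite[4.1.2]{D2}. The image
of a component of type $(1,-1)$ is a flat subbundle of $H^{1,0}$, hence zero by
\eqref{nondeg}. By conjugation, the component of type $(-1,1)$ vanishes too.
So each flat endomorphism $e$ has type $(0,0)$ and acts on $T\hat B_0$.

If $e$ is skew-adjoint for $q$, then $c(u,ev,w)=-c(u,v,ew)$. By symmetry,
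\[ c(eu,v,w)=-c(u,ev,w)=c(u,v,ew)=-c(eu,v,w). \]
Thus $e$ vanishes on $H^{1,0}$, and by duality on $H^{0,1}$. It follows that
all flat endomorphisms are self-adjoint, and hence commute. So $V$ is
multiplicity free. The projectors onto the $V_i$ are self-adjoint of type
$(0,0)$, which gives the other assertions.

(b) The flat endomorphisms over $B_0$, being self-adjoint, correspond to the
monodromy invariants in $\Lambda^2V=H^2(M_b,\C)$. These are the restrictions of
classes on $M$ \cite[4.1.1]{D2}. By results of Voisin and Matsushita, the
restriction map has rank one; see \cite{Og}.

(c) The translations in the Zariski closure of the affine monodromy form a
subrepresentation of $V$. By (b), it is enough to exclude that it is zero. In
that case the closure is reductive, so it has a fixed point in $V$. Subtracting
this point from $P$, we get a single-valued primitive of $\theta$ on $B_0$.

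Take a smooth affine curve $\Gamma\subset B_0$. The Leray spectral sequence
embeds $H^1(\Gamma,R^1\pi_*\C)$ in $H^2(M_\Gamma,\C)$, and sends $[\theta]$ to
$\pm[\Omega]$. Hence $\Omega$ is exact on $M_\Gamma$. But it is a non-zero form
which extends holomorphically to a smooth projective compactification of
$M_\Gamma$. Such a form is never exact \cite[3.2.13]{D2}.
\end{proof}

For an irreducible closed subvariety $Y'\subset B_0$, we define $\mathbf G'$
and $\mathbf L'$ in the same way as $\mathbf G$ and $\mathbf L$, starting from
$\pi_1(Y'_\reg)$. The following lemma is standard.

\begin{lemma}\label{normal}
If $b\in B_0$ is very general, then $\mathbf G'$ is normal in $\mathbf G$, and
$\mathbf L'$ is normal in $\mathbf L$, for every $Y'$ containing $b$.
\end{lemma}

\begin{proof}
Stratifying the Hilbert scheme of $B$, we arrange all the varieties $Y'_\reg$
into countably many topologically locally trivial algebraic families
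$\mathcal F$ with smooth irreducible total spaces. Choose $b$ outside the
closures of the images of the non-dominant ones. For a dominant family, the
image of $\pi_1(\mathcal F)$ has finite index in $\pi_1(B_0)$. It normalizes
the image of $\pi_1(Y'_\reg)$, by the homotopy exact sequence. Now take Zariski
closures.
\end{proof}

\subsection{Proof of the rigidity theorem}

\noindent{\bf Step 1:}
Fix $k$ with $0<k<n$. In the Grassmann bundle of $2k$-dimensional subspaces of
$\mathcal V$, consider
\[ \mathcal S_k=\{(b,S)\ :\ \dim_b P^{-1}(P(b)+S)\geq k\}. \]
A $k$-dimensional special K\"ahler germ $Y$ at $b$ gives a point of
$\mathcal S_k$, with $S=\Re\theta(T_bY)\otimes\C$.

The set $\mathcal S_k$ is Zariski closed. Indeed, a Noetherian local
$\C$-algebra has dimension at least $k$ if and only if, for every $j$, its
quotient by the $(j+1)$-st power of the maximal ideal has length at least
$\binom{j+k}{k}$. For the germ in question this is a rank condition on the
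$j$-jet of $P-P(b)$ modulo $S$. The jet consists of covariant derivatives of
$\theta$, so it depends algebraically on $b$.

\step2
Let $(b,S)\in\mathcal S_k$, with $b\in B_1$ very general. Choose an irreducible
$k$-dimensional germ $Y\subset P^{-1}(P(b)+S)$ at $b$. Let $Y'$ be its Zariski
closure in $B_0$, and $k'=\dim Y'$. Write $V=V'\oplus V''$, where $V''$ is the
space of $\mathbf L'$-invariants, and $V'$ is spanned by the vectors $gv-v$
with $g\in\mathbf L'$. Both summands are defined over $\Q$. By Lemma
\ref{normal} they are $\mathbf L$-invariant, so each is a sum of some of the
$V_i$. Let $T'\oplus T''$ be the corresponding splitting of $T\hat B_0$, and put
$\dim V'=2m$.

Let $X$ be a connected finite \'etale cover of $Y'_\reg$ whose affine monodromy
has Zariski closure $\mathbf G'$. It lifts to $\hat B_0$. By the theorem of the
fixed part, the Hodge structure on $V''$ is constant along $X$. This says that
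$c(u,T'',T'')=0$ for $u\in TX$. By Lemma \ref{mono}(a) and \eqref{nondeg}, the
$T''$-component of $u$ vanishes over $B_1$. Therefore
\begin{equation}\label{ineq1}
k\leq k'\leq m.
\end{equation}

\step3
By Lemmas \ref{mono}(c) and \ref{normal}, $\mathbf G'$ contains its commutators
with all translations. So it contains the translations by $V'$.

Consider the principal bundle of affine isomorphisms
$\psi:\mathcal V_x\arrow V$ over $X$. Let $\tau_x:\mathcal V_x\arrow V$ be the
parallel transport. The maps $\psi_x(s)=P(x)+\tau_x(s)$ form a leaf of an
algebraic flat connection, the one induced by the connection
$(s,t)\mapsto(\nabla s+t\theta,dt)$ on $\mathcal V\oplus\mathcal O$. As an
extension of regular connections, it is regular. Hence the Zariski closure
$\mathcal P$ of this leaf is a principal $\mathbf G'$-bundle \cite{D1}. The
group $\mathbf G'$ is an extension of the semisimple group $\mathbf L'$ by a
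vector group, so it is sparse.

Take the germ of $Y$ at a point near $b$ which is smooth on both $Y$ and $Y'$,
and lift it to the leaf. Let $\mathcal W\subset\mathcal P$ be the Zariski
closure of the lift. The algebraic condition $\psi(0)\in P(b)+S$ holds on
$\mathcal W$. Hence the translates of $\mathcal W$ by the vectors of a
complement to $V'\cap S$ in $V'$ are pairwise disjoint subsets of
$\mathcal P$. Together with Theorem \ref{AS}, this gives
\[ k+\dim\mathbf G'\leq\dim\mathcal W\leq
k'+\dim\mathbf G'-\bigl(2m-\dim(V'\cap S)\bigr). \]
Using \eqref{ineq1} and $\dim S=2k$, we obtain
\[ m-k\ \geq\ k'-k\ \geq\ 2m-\dim(V'\cap S)\ \geq\ 2(m-k)\ \geq\ 0. \]
This forces $m=k$ and $S=V'$.

\step4
The pairs $(b,S)$ such that $S$ is a sum of some of the $V_i$ and is defined
over $\Q$ form a closed subset of the Grassmann bundle, finite over $B_0$.
By Step 3, it contains all points of $\mathcal S_k$ over very general $b$. So it
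contains each component of $\mathcal S_k$ which dominates $B_0$. Let $D'$ be
the union of $D$ and the closures of the images of the remaining components,
for all $k$. Let the $\mathbb S_j$ be the rational sums of the $V_i$, including
$0$ and $V$. The distributions $\theta^{-1}(\mathbb S_j\otimes\C)$ are integrable
because $\theta$ is closed. This proves the first assertion.

If some smooth fiber is simple, then $0$ and $V$ are the only $\mathbb S_j$.
The second assertion now follows from Theorem \ref{main}. \qed

\section{Examples}

Let $Y$ be a component of $D$ of dimension $n-1$, and $y\in Y$ a general point.
It is a smooth point of $B$, and $n-1\leq\dim A_y\leq n$. If $\dim A_y=n$, then
$\rho_y$ is injective. By Lemma \ref{rho}(b), applied to Dirac measures, $X_f$
then has no zeros on $M_y$ when $df\neq0$, so $y$ is a regular value. This is
absurd. Hence $\dim A_y=n-1$, the map $\theta$ is an isomorphism onto
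$H^{1,0}_y$, and $Y$ is $\Q$-special. The Lagrangian subvarieties over $Y$ are
swept out by the characteristic curves of \cite{HO}. For the same reason, any
$Y$ with $\dim A_y=\dim Y$ at its general point is $\Q$-special.

\medskip

Let $M$ be the moduli space of stable Higgs bundles of coprime rank and degree
on a curve of genus at least two. The involution $\Phi\mapsto-\Phi$ changes the
sign of $\Omega$, so its fixed components are Lagrangian. On a component
consisting of $U(p,p')$-Higgs bundles with $p\neq p'$ one has $\det\Phi=0$, and
all spectral curves are singular. These components do not meet any smooth
fiber, and Theorem \ref{main} applies to them. The component $\Phi=0$ is the
moduli space of stable bundles, and it is mapped to a point. In rank at least
two it is not a torus, but it is a fiber bundle over a torus by the determinant
map. So the fiber bundles in Theorem \ref{main}(ii) cannot be replaced by tori.

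\medskip

When $\dim M=4$, $\pi$ is not isotrivial and some smooth fiber is simple,
Theorem \ref{rigid} says that only finitely many curves in $B$ are images of
Lagrangian surfaces. Such curves need not lie in $D$. Take the K3 surface
$w^2=F(x,y,z)$, where $F$ is a very general sextic even in $x$. Let $M$ be its
Beauville--Mukai system, formed by the Jacobians of the preimages of lines.
The restriction of $F$ to the line $x=y$ is a very general binary sextic, so one
of the fibers is simple. The involution $x\mapsto-x$ is anti-symplectic. It
preserves the curves over the lines through $(1:0:0)$, with quotients of genus
one. Its fixed locus in the relative Jacobian thus contains a family of elliptic
curves over this pencil, whose closure is a Lagrangian surface. The fibration
has both simple and non-simple smooth fibers, so it is not isotrivial. Therefore
$D'$ cannot be replaced by $D$. The example also shows that the monodromy
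invariance of $T\pi(Z)$ suggested in \cite[Section 4]{KV} can fail even up to
finite index. By Theorem \ref{rigid}, it does hold up to finite index outside
$D'$.

\medskip

Finally, Theorem \ref{rigid} fails for isotrivial fibrations. Let $E,E'$ be
elliptic curves, and $\Lambda$ the root lattice of type $A_n$, with $n\geq2$.
The generalized Kummer manifold of $E\times E'$ is a resolution of
$((\Lambda\otimes E)\times(\Lambda\otimes E'))/\mathfrak S_{n+1}$, and it is
fibered over $(\Lambda\otimes E)/\mathfrak S_{n+1}$. For each primitive
sublattice $\Lambda_1\subset\Lambda$, the translates of
$(\Lambda_1\otimes E)\times(\Lambda_1^\perp\otimes E')$ are Lagrangian. Their
images in the base are the leaves of infinitely many different foliations.

{\small
\begin{thebibliography}{BCFN}

\bibitem[AC]{AC} E. Amerik, F. Campana, {\em On algebraically coisotropic
submanifolds of holomorphic symplectic manifolds}, arXiv:2205.07958.

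\bibitem[AM]{AM} P. Argyres, M. Martone, {\em Towards a classification of rank
$r$ $\mathcal N=2$ SCFTs. Part II. Special K\"ahler stratification of the
Coulomb branch}, J. High Energy Phys. (2020).

\bibitem[AF]{AF} D. Arinkin, R. Fedorov, {\em Partial Fourier--Mukai transform
for integrable systems with applications to Hitchin fibration}, Duke Math. J.
165 (2016).

\bibitem[Bak]{Bak} B. Bakker, {\em A short proof of a conjecture of
Matsushita}, arXiv:2209.00604.

\bibitem[BKU]{BKU} G. Baldi, B. Klingler, E. Ullmo, {\em On the distribution of
the Hodge locus}, Invent. Math. 235 (2024).

\bibitem[BU]{BU} G. Baldi, D. Urbanik, {\em Effective atypical intersections
and applications to orbit closures}, preprint, 2024.

\bibitem[Bar]{Bar} D. Barlet, {\em Espace analytique r\'eduit des cycles
analytiques complexes compacts d'un espace analytique complexe de dimension
finie}, in Lecture Notes in Math. 482, Springer, 1975.

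\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo,
{\em A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[BH]{BH} T. Bloom, M. Herrera, {\em De Rham cohomology of an analytic
space}, Invent. Math. 7 (1969).

\bibitem[dCKS]{dCKS} M. A. de Cataldo, Y.-J. Kim, C. Schnell, {\em Meromorphic
group actions and the support theorem for Lagrangian fibrations},
arXiv:2607.12312.

\bibitem[D1]{D1} P. Deligne, {\em \'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[D2]{D2} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40
(1971).

\bibitem[D3]{D3} P. Deligne, {\em Th\'eorie de Hodge III}, Publ. Math. IH\'ES
44 (1974).

\bibitem[DM]{DM} R. Donagi, E. Markman, {\em Spectral curves, algebraically
completely integrable Hamiltonian systems, and moduli of bundles},
arXiv:alg-geom/9507017.

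\bibitem[Ev]{Ev} J. D. Evans, {\em Lectures on Lagrangian torus fibrations},
arXiv:2110.08643.

\bibitem[FP]{FP} E. Franco, A. Pe\'on-Nieto, {\em Branes on the singular locus
of the Hitchin system via Borel and other parabolic subgroups},
arXiv:1709.03549.

\bibitem[Fr]{Fr} D. Freed, {\em Special K\"ahler manifolds}, Comm. Math. Phys.
203 (1999).

\bibitem[Fu]{Fu} A. Fujiki, {\em Duality of mixed Hodge structures of algebraic
varieties}, Publ. RIMS 16 (1980).

\bibitem[H1]{H1} N. Hitchin, {\em Critical loci for Higgs bundles},
arXiv:1712.09928.

\bibitem[H2]{H2} N. Hitchin, {\em Integrable systems and special K\"ahler
metrics}, arXiv:1910.05170.

\bibitem[HS]{HS} J. Horn, J. Schwab, {\em Visible Lagrangians for Hitchin
systems and pillowcase covers}, arXiv:2310.15716.

\bibitem[HWX]{HWX} Z. Huang, S. Wang, B. Xu, {\em Local models for special
K\"ahler metric singularities along the discriminant locus of the
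$SL_2(\C)$ Hitchin base}, arXiv:2601.03761.

\bibitem[Hu]{Hu} D. Huybrechts, {\em Compact hyperk\"ahler manifolds: basic
results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem[HO]{HO} J.-M. Hwang, K. Oguiso, {\em Characteristic foliation on the
discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J.
Math. 131 (2009), 981--1007.

\bibitem[KV]{KV} L. Kamenova, M. Verbitsky, {\em Holomorphic Lagrangian
subvarieties in holomorphic symplectic manifolds with Lagrangian fibrations and
special K\"ahler geometry}, Eur. J. Math. 8 (2022), 514--522; arXiv:1902.05497.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds},
Springer, 1990.

\bibitem[Ma]{Ma} D. Matsushita, {\em Equidimensionality of Lagrangian
fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).

\bibitem[Og]{Og} K. Oguiso, {\em Picard number of the generic fiber of an
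abelian fibered hyperk\"ahler manifold}, Math. Ann. 344 (2009).

\bibitem[Sc]{Sc} S. Schwartzman, {\em Asymptotic cycles}, Ann. of Math. 66
(1957).

\bibitem[Va1]{Va1} E. Varvak, {\em The monodromy of compact Lagrangian
fibrations}, arXiv:2504.21740.

\bibitem[Va2]{Va2} E. Varvak, {\em The Mumford--Tate group of a very general
Lagrangian fiber}, arXiv:2610.02481.

\bibitem[Ve]{Ve} M. Verbitsky, {\em Degenerate twistor spaces for hyperk\"ahler
manifolds}, J. Geom. Phys. 91 (2015).

\bibitem[W]{W} J. W{\l}odarczyk, {\em Resolution of singularities of analytic
spaces}, Proceedings of the G\"okova Geometry-Topology Conference 2008.

\end{thebibliography}
}

\end{document}
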